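\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{step}{Step}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Dilations and convexity for the heat equation\\ in a star-shaped domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Phung's observability estimate and
spectral inequality from a ball of radius $r$ in a bounded star-shaped domain.
Both follow from the sign of the derivative of one weighted norm. No commutator
computation, interpolation inequality or telescoping series is needed, and the
boundary may be irregular. The constants are explicit, independent of the
dimension, and logarithmic in $r$.
\end{abstract}

\section{Introduction and main result}

Let $\Omega\subset\mathbb{R}^{n}$ be a bounded domain and let
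$u(t)=e^{t\Delta}u_{0}$ be the solution of
\[
\left\{
\begin{array}{ll}
\partial_{t}u-\Delta u=0\,, & \quad\text{in }\Omega\times(0,\infty)\,,\\
u=0\,, & \quad\text{on }\partial\Omega\times(0,\infty)\,,\\
u(0)=u_{0}\in L^{2}(\Omega)\,. &
\end{array}
\right.
\]
We write $(\lambda_{j},e_{j})$ for the Dirichlet eigenvalues and orthonormal
eigenfunctions of $-\Delta$. The observability estimate recovers the size of
$u(T)$ from the values of $u$ on a subdomain, and the spectral inequality does
the same for a finite sum of the $e_{j}$. The classical proofs of both rest on
Carleman inequalities (see \cite{LR}, \cite{FI}, \cite{JL}).

For convex or star-shaped domains there is a more elementary route, which
starts from Poon's monotonicity formula \cite{Po}. It was developed by Phung
and Wang \cite{PW1}, \cite{PW2}, Bardos and Phung \cite{BP}, Vo \cite{Vo} and
Phung \cite{Ph}. In the form given in \cite{Ph}, a commutator computation with
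a boundary term yields a differential inequality for a frequency function. This
is integrated into an inequality between three times. Two parameters are then
tuned to reach a H\"older interpolation inequality at one time, and a
telescoping series turns the latter into observability. Frequency functions and
telescoping series are also the framework of recent work on measurable
observation sets \cite{WZ}.

In this note we prove the following result by a shorter argument.

\begin{thm}\label{theorem1.1}
Let $\Omega\subset\mathbb{R}^{n}$ be a bounded domain which is convex, or more
generally star-shaped with respect to $x_{0}\in\Omega$, and let
$B_{r}=\{x;\,|x-x_{0}|<r\}\subset\Omega$. Set
\[
R=\max_{x\in\overline{\Omega}}|x-x_{0}|\,,\qquad
\kappa=4R\ln\frac{2eR}{r}\,.
\]
Then for all $u_{0}\in L^{2}(\Omega)$ and $T>0$,
\begin{equation}\label{obs}
\|e^{T\Delta}u_{0}\|_{L^{2}(\Omega)}\leq\frac{1}{R^{2}}\,e^{\kappa^{2}/T}
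\int_{0}^{T}\|e^{t\Delta}u_{0}\|_{L^{2}(B_{r})}\,dt\,,
\end{equation}
and for all real numbers $(a_{j})_{j\geq1}$ and $\lambda>0$,
\begin{equation}\label{spec}
\sum_{\lambda_{j}\leq\lambda}|a_{j}|^{2}\leq2e^{\kappa\sqrt{\lambda}}
\int_{B_{r}}\Big|\sum_{\lambda_{j}\leq\lambda}a_{j}e_{j}(x)\Big|^{2}dx\,.
\end{equation}
\end{thm}

This contains the main result of \cite{Ph}, Theorem 1.1 there. That theorem
gives \eqref{obs} and \eqref{spec} for $r,\varepsilon\in(0,1)$ with the constants
$K_{\varepsilon}e^{K_{\varepsilon}/(r^{\varepsilon}T)}$ and
$4e^{K_{\varepsilon}\sqrt{\lambda}/r^{\varepsilon}}$, where $K_{\varepsilon}$
depends only on $(\varepsilon,R)$. Using $\ln y\leq y^{\theta}/\theta$ with
$\theta=\varepsilon$ and $\theta=\varepsilon/2$, we recover it with
\[
K_{\varepsilon}=\frac{1}{R^{2}}
+\Big(\frac{4R}{\varepsilon}+\frac{64R^{2}}{\varepsilon^{2}}\Big)(2eR)^{\varepsilon}\,.
\]
The logarithmic rates in $r$ are due to Laurent and L\'eautaud \cite{LL}. They
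obtained them on compact manifolds by Carleman estimates, with constants
depending on the manifold, and showed that they are optimal at the center of a
disk.

Several ingredients below are borrowed. The convexity in Step \ref{step2} is a
linear form of the logarithmic convexity of \cite{Po}, \cite{Ph}, written with
a weight familiar from \cite{E}. The inequality in Step \ref{step1} is of
Rellich--Pohozaev type, and we prove it by one-sided dilations, as Ros-Oton and
Serra do for nonlocal equations \cite{RS}. Localizing by a second moment, as in
Step \ref{step4}, goes back to \cite{EFV} and \cite{PW1}. Deducing \eqref{spec}
by running the heat flow backwards is as in \cite{AEWZ}, \cite{Ph}.

The simplification comes from two observations. First, it is enough to treat
solutions that lose at most a factor $e^{1/\delta}$ in time $\delta$. For them
the weight can be fixed in advance, and the sign of one derivative both bounds
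the weighted norm from below and places half of its mass in $B_{r}$. There is
no quotient to differentiate and no parameter to optimize. Second, every
solution is of this kind near the time that maximizes
$e^{-\kappa^{2}/t}\|u(t)\|_{L^{2}(\Omega)}$. Such a choice of point, a common
device in regularity theory, replaces the telescoping series of \cite{M},
\cite{PW2}, \cite{Ph}.

Section 2 establishes an estimate at one time for slowly decaying solutions.
Section 3 derives Theorem \ref{theorem1.1} from it.

\section{The strategy of convexity with dilations}

Replacing $u(x,t)$ by $u(x_{0}+Rx,R^{2}t)$ changes $(r,\kappa,T,\lambda)$ into
$(r/R,\kappa/R,T/R^{2},R^{2}\lambda)$ and accounts for the factor $R^{-2}$ in
\eqref{obs}. We therefore assume from now on that
\[
x_{0}=0\,,\qquad R=1\,,\qquad 0<r\leq1\,.
\]
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the
norm of $L^{2}(\Omega)$. The eigenfunction expansion shows that $\|u(t)\|$ is
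continuous and nonincreasing, and that
$u\in C^{\infty}((0,\infty);H_{0}^{1}(\Omega))$ with
$\Delta u=\partial_{t}u\in L^{2}(\Omega)$ for $t>0$. This is all we use about
the heat semigroup.

\begin{lemm}\label{lemma2.1}
Let $0<\delta\leq t$. If $\|u(t-\delta)\|\leq e^{1/\delta}\|u(t)\|$, then
\[
\|u(t)\|\leq\sqrt{2}\,\Big(\frac{4e}{r^{2}}\Big)^{1/\delta}\|u(t)\|_{L^{2}(B_{r})}\,.
\]
\end{lemm}

The proof has four steps.

\begin{step}\label{step1} Dilations.
\end{step}

For $s>0$ and $g\in H_{0}^{1}(\Omega)$ with $\Delta g\in L^{2}(\Omega)$, put
\[
L_{s}g=-s\Delta g+\frac{|x|^{2}}{16s}\,g\,,\qquad
Dg=x\cdot\nabla g+\frac{n}{2}\,g\,.
\]
An integration by parts gives $\langle Dg,g\rangle=0$. The quadratic form of
$L_{s}$, defined on all of $H_{0}^{1}(\Omega)$, is
\[
Q_{s}(g)=s\|\nabla g\|^{2}+\frac{1}{16s}\big\||x|g\big\|^{2}\,,
\]
and $Q_{s}'(g)$ will denote its derivative in $s$ for fixed $g$. We claim that
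\begin{equation}\label{dil}
\langle L_{s}g,Dg\rangle\leq sQ_{s}'(g)\,.
\end{equation}
Extend $g$ by zero and let $g_{\rho}(x)=\rho^{n/2}g(\rho x)$ for $\rho>1$.
Since $\Omega$ is star-shaped, $\rho^{-1}\Omega\subset\Omega$, and so
$g_{\rho}\in H_{0}^{1}(\Omega)$. A change of variables gives
$Q_{s}(g_{\rho})=Q_{\rho^{2}s}(g)$. Expanding the form at $g$, we get
\[
Q_{\rho^{2}s}(g)-Q_{s}(g)=2\langle L_{s}g,g_{\rho}-g\rangle+Q_{s}(g_{\rho}-g)
\geq2\langle L_{s}g,g_{\rho}-g\rangle\,.
\]
As $g\in H^{1}(\mathbb{R}^{n})$ has bounded support,
$(g_{\rho}-g)/(\rho-1)\to Dg$ in $L^{2}$ when $\rho\downarrow1$. Dividing by
$2(\rho-1)$ and passing to the limit proves \eqref{dil}.

\begin{step}\label{step2} Convexity.
\end{step}

Set $m=1/\delta$ and $h=r^{2}\delta/32$. For $h\leq s\leq\delta$ define
\[
f(x,s)=s^{-m}e^{-|x|^{2}/(8s)}\,u(x,t+h-s)\,.
\]
Since $t+h-s>0$, the function $f$ is smooth in $s$ with values in
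$H_{0}^{1}(\Omega)$, and $\Delta f\in L^{2}(\Omega)$. With
$\phi=-m\ln s-|x|^{2}/(8s)$, the heat equation becomes
\[
\partial_{s}f=-\Delta f+\big(\partial_{s}\phi-|\nabla\phi|^{2}\big)f
+2\nabla\phi\cdot\nabla f+(\Delta\phi)f\,.
\]
Here $\partial_{s}\phi-|\nabla\phi|^{2}=\frac{|x|^{2}}{16s^{2}}-\frac{m}{s}$,
$\nabla\phi=-\frac{x}{4s}$ and $\Delta\phi=-\frac{n}{4s}$, so that
\[
s\,\partial_{s}f=(L_{s}-m)f-\tfrac12Df\,.
\]
Let $J(s)=Q_{s}(f)-m\|f\|^{2}$. Using $\langle Df,f\rangle=0$ and
\eqref{dil}, we obtain
\[
s\frac{d}{ds}\|f\|^{2}=2J
\]
and
\begin{align*}
s\frac{dJ}{ds}&=sQ_{s}'(f)+2\langle(L_{s}-m)f,\,s\,\partial_{s}f\rangle\\
&=2\|(L_{s}-m)f\|^{2}+sQ_{s}'(f)-\langle L_{s}f,Df\rangle\ \geq\ 0\,.
\end{align*}
Thus $J$ is nondecreasing; in other words, $\|f\|^{2}$ is a convex function of
$\ln s$.

\begin{step}\label{step3} The sign of $J$.
\end{step}

Recall that $|x|\leq1$ in $\Omega$, that $0<h<\delta/8$, and that $\|u\|$ is
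nonincreasing. The hypothesis of the lemma and the inequality $e^{2}<8$ give
\begin{equation}\label{chain}
\|f(\delta)\|\leq\delta^{-m}\|u(t-\delta)\|
\leq\Big(\frac{e}{\delta}\Big)^{m}\|u(t)\|
\leq\Big(\frac{8}{e\delta}\Big)^{m}\|u(t)\|\leq\|f(\delta/8)\|\,.
\end{equation}
By the mean value theorem, $J\leq0$ at some point of $(\delta/8,\delta)$. Hence
$J\leq0$ on $[h,\delta/8]$, and therefore
\begin{equation}\label{sign}
\|f(\delta/8)\|\leq\|f(h)\|\qquad\text{and}\qquad J(h)\leq0\,.
\end{equation}

\begin{step}\label{step4} Localization.
\end{step}

Dropping the gradient term in the inequality $J(h)\leq0$, we find
\[
r^{2}\int_{\Omega\setminus B_{r}}|f(x,h)|^{2}dx\leq\big\||x|f(h)\big\|^{2}
\leq16hm\,\|f(h)\|^{2}=\frac{r^{2}}{2}\|f(h)\|^{2}\,.
\]
So at least half of the mass of $|f(h)|^{2}$ lies in $B_{r}$. Together with
\eqref{chain}, \eqref{sign} and $|f(x,h)|\leq h^{-m}|u(x,t)|$, this yields
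\[
\Big(\frac{8}{e\delta}\Big)^{m}\|u(t)\|\leq\|f(h)\|
\leq\sqrt{2}\,h^{-m}\|u(t)\|_{L^{2}(B_{r})}\,.
\]
Since $e\delta/(8h)=4e/r^{2}$, Lemma \ref{lemma2.1} is proved. \qed

\section{Proof of Theorem 1.1}

With $R=1$ we have $\kappa\geq4$ and $4e/r^{2}=e^{\kappa/2-1}$.

\begin{step} The spectral inequality.
\end{step}

Take $t=\delta=1/\sqrt{\lambda}$ and
$u_{0}=\sum_{\lambda_{j}\leq\lambda}a_{j}e^{\lambda_{j}\delta}e_{j}$. Then
$u(t)=\sum_{\lambda_{j}\leq\lambda}a_{j}e_{j}$ and
\[
\|u(0)\|\leq e^{\lambda\delta}\|u(t)\|=e^{1/\delta}\|u(t)\|\,.
\]
Lemma \ref{lemma2.1} applies, and squaring its conclusion gives \eqref{spec}.

\begin{step} The observability estimate.
\end{step}

The continuous function $t\mapsto e^{-\kappa^{2}/t}\|u(t)\|$ tends to $0$ as
$t\downarrow0$, so it attains its maximum over $(0,T]$ at some $t_{*}$. Let
$\delta=t_{*}/(2\kappa)$. Then $t_{*}-2\delta\geq t_{*}/2$, and
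\[
\frac{\kappa^{2}}{t_{*}-2\delta}-\frac{\kappa^{2}}{t_{*}}
=\frac{2\kappa^{2}\delta}{t_{*}(t_{*}-2\delta)}
\leq\frac{4\kappa^{2}\delta}{t_{*}^{2}}=\frac{1}{\delta}\,.
\]
By maximality, for every $t\in[t_{*}-\delta,t_{*}]$,
\[
\|u(t-\delta)\|\leq\|u(t_{*}-2\delta)\|\leq e^{1/\delta}\|u(t_{*})\|
\leq e^{1/\delta}\|u(t)\|\,.
\]
Lemma \ref{lemma2.1} thus applies at all these times. Since
$\kappa^{2}/t_{*}=\kappa/(2\delta)$, it gives
\[
e^{-\kappa^{2}/T}\|u(T)\|\leq e^{-\kappa^{2}/t_{*}}\|u(t_{*})\|
\leq e^{-\kappa/(2\delta)}\|u(t)\|
\leq\sqrt{2}\,e^{-1/\delta}\|u(t)\|_{L^{2}(B_{r})}\,.
\]
Averaging over $t\in[t_{*}-\delta,t_{*}]$ and using
$\sqrt{2}\,\delta^{-1}e^{-1/\delta}\leq\sqrt{2}/e<1$, we arrive at
\eqref{obs}. Theorem \ref{theorem1.1} is proved. \qed

\bigskip

\noindent\textit{Remark.} Let $n\geq3$ and $\mu<(n-2)^{2}/4$. By Hardy's
inequality the form $\|\nabla g\|^{2}-\mu\big\||x|^{-1}g\big\|^{2}$ is
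equivalent to $\|\nabla g\|^{2}$ on $H_{0}^{1}(\Omega)$, and it scales in the
same way under dilations. The proof above therefore gives
Theorem \ref{theorem1.1}, with the same constants, for
$\Delta+\mu|x-x_{0}|^{-2}$ in place of $\Delta$. The second theorem of
\cite{Ph} treats this operator in a general $C^{2}$ domain with an arbitrary
open observation set, for a smaller range of $\mu$. It is a separate statement
and is not reproved here.

\end{document}
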